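\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Edge}{\operatorname{Edge}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\UConf}{\operatorname{UConf}}
\newcommand{\Sw}{\widetilde{S}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\LARGE\bf Noetherian categories of graph minors}\\

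{\small
\begin{quote}
\noindent{\em Abstract.}
We determine the minor-closed classes of graphs whose contravariant module categories are locally Noetherian: they are exactly the classes that omit some fan. This extends the theorem of Proudfoot and Ramos on graphs of fixed genus. We then show that in bounded treewidth, where Noetherianity fails in general, it survives for the modules from which the \'Swi\k{a}tkowski complex is built. This proves the universal finite generation conjecture of Knudsen and Ramos in bounded treewidth. It also bounds the torsion in the homology of an unordered graph configuration space in terms of the treewidth and the homological degree alone.
\end{quote}}

\section{Introduction}
Many algebraic invariants of a graph receive maps from the corresponding invariants of its minors. These maps are organized by the category $\cG$ of connected graphs and minor morphisms, which is recalled in Section \ref{sec:graphs}. We identify a class $\cF$ of connected graphs with the full subcategory of $\cG$ that it spans. Given a commutative ring $k$, an {\bf \boldmath$\cF^\op$-module} is a functor from $\cF^\op$ to $k$-modules, and $\Rep_k(\cF^\op)$ denotes the category of such functors.

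\subsection{Noetherianity and fans}
A module is {\bf finitely generated} if it has finitely many elements that lie together in no proper submodule, and {\bf Noetherian} if all of its submodules are finitely generated. We call $\Rep_k(\cF^\op)$ {\bf locally Noetherian} when these two conditions coincide. We use the same terms for modules over the {\bf edge algebra}
$$A(G):=k[x_e\mid e\in\Edge(G)].$$
Here an {\bf \boldmath$A$-module} on $\cF$ is an $\cF^\op$-module $M$ with an action of $A(G)$ on $M(G)$ that is natural in $G$.

Proudfoot and Ramos proved that the opposite of the category $\cG_g$ of graphs of genus (first Betti number) $g$ is quasi-Gr\"obner, so that $\Rep_k(\cG_g^\op)$ is locally Noetherian whenever $k$ is Noetherian \cite[Theorem 1.1]{PR}. The same statement for $\cG$ became known as the categorical graph minor conjecture, and it was recently disproved by Ai and Shi \cite{AS}. Our main result locates the boundary between these two behaviors. The {\bf fan} $F_n$ consists of a path with $n$ vertices, called the rim, and one more vertex, called the hub, which is joined to each vertex of the rim by a spoke.

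\begin{theorem}\label{main}
For a minor-closed class $\cF$ of connected graphs, the following are equivalent.
\begin{enumerate}
\item There is an $n$ such that no graph in $\cF$ has $F_n$ as a minor.
\item The category $\cF^\op$ is quasi-Gr\"obner.
\item For every Noetherian $k$, every finitely generated $A$-module on $\cF$ is Noetherian.
\item For every Noetherian $k$, the category $\Rep_k(\cF^\op)$ is locally Noetherian.
\item For some nonzero $k$, the category $\Rep_k(\cF^\op)$ is locally Noetherian.
\end{enumerate}
The first condition implies the others even if $\cF$ is not minor-closed.
\end{theorem}

Since $F_{g+2}$ has genus $g+1$, this contains the theorem of Proudfoot and Ramos. Since fans are 2-connected and have long cycles, it also applies to many classes of unbounded genus. Examples include cacti, graphs whose blocks have bounded genus, and graphs whose cycles have bounded length, such as the graphs $K_{m,r}$ with $m$ fixed.

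\subsection{Bounded treewidth}
Let $\cW_w$ be the class of connected graphs of treewidth at most $w$. If $w\geq 2$, then $\cW_w$ contains every fan, so it carries finitely generated modules that are not Noetherian. Nevertheless, the modules needed for the study of configuration spaces are well behaved. Let $U(G)$ be the free $k$-module on the half-edges of $G$, and let $D(G)$ be the span of the differences of two half-edges at a common vertex. Both are $\cG^\op$-modules (Section \ref{sec:UD}).

\begin{theorem}\label{tensor}
Let $k$ be Noetherian. For all natural numbers $w$, $a$, and $b$, the $A$-module $A\otimes U^{\otimes a}\otimes D^{\otimes b}$ on $\cW_w$ is Noetherian. In particular, the $\cW_w^\op$-module $U^{\otimes a}\otimes D^{\otimes b}$ is Noetherian.
\end{theorem}

\subsection{Homology of configuration spaces}
Write $\Conf_n(G)$ for the space of $n$-tuples of distinct points of $G$, and $\UConf_n(G)$ for its quotient by the symmetric group. Homology is taken with integer coefficients.

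\begin{theorem}\label{conf}
Fix positive integers $w$ and $i$.
\begin{enumerate}
\item The $A$-module $G\mapsto\bigoplus_{n}H_i(\UConf_n(G))$ on $\cW_w$ is Noetherian.
\item For each $n$, the $\cW_w^\op$-modules $G\mapsto H_i(\UConf_n(G))$ and $G\mapsto H_i(\Conf_n(G))$ are Noetherian.
\end{enumerate}
In particular, all of these modules are finitely generated.
\end{theorem}

In \cite[Corollary 1.3]{PR}, the exponent of the torsion in $H_i(\UConf_n(G))$ is bounded in terms of $i$, $n$, and the genus. We can replace the genus by the treewidth and remove $n$ altogether.

\begin{corollary}\label{torsion}
For all positive integers $w$ and $i$, there is a positive integer $d_{w,i}$ that annihilates the torsion subgroup of $H_i(\UConf_n(G))$ for every $G\in\cW_w$ and every $n$.
\end{corollary}

An has shown that torsion of every finite order occurs in these groups \cite{An}, so no bound can be independent of both $w$ and $i$. The next corollary is the bounded treewidth case of the universal finite generation conjecture \cite[Conjecture 1.2]{KR}.

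\begin{corollary}\label{universal}
For all positive integers $w$, $i$, and $n$, there is a finite list of graphs such that, for every $G\in\cW_w$, the group $H_i(\Conf_n(G))$ is generated by classes coming from subgraphs of $G$ that are homeomorphic to members of the list. The same holds for $H_i(\UConf_n(G))$.
\end{corollary}

\begin{remark}
Our arguments give no explicit bounds. We do not know whether Theorems \ref{tensor} and \ref{conf} remain true without a bound on the treewidth.
\end{remark}

\subsection{Relationship to earlier work}
The closest earlier results, and the sources of our methods, are as follows.
\begin{itemize}
\item The category $\cG$, the edge algebra, and the use of ordered graphs come from Miyata, Proudfoot, and Ramos \cite{MPR}. After a gap was found in that paper, Miyata and Ramos proved Noetherianity for graphs of bounded genus \cite{MR}. To our knowledge, these were the largest minor-closed classes for which it was known.

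\item Ai and Shi showed that Noetherianity fails for planar graphs, and even for graphs with no $K_4$ minor \cite[Section 2]{AS}. The easy implication $(5)\Rightarrow(1)$ of Theorem \ref{main} is a variation on their examples. They also proved that a finitely generated $\cG^\op$-module is Noetherian if the map induced by a minor morphism depends only on the associated injection of edge sets. That theorem needs no bound on treewidth, but its hypothesis fails for principal projectives, for $D$, and already for $H_1(\Conf_1(G))=H_1(G)$.

\item Universal finite generation was known, in its ordered or unordered form, for $i=1$ \cite{KP}, for $i=2$ and planar graphs \cite{AK}, and for special classes such as trees with loops \cite{CL} and cographs \cite{KR}. In bounded genus, the unordered form follows from \cite[Theorem 1.2]{PR}.

\item We replace the spanning trees of \cite{PR} by linked branch decompositions \cite{Thomas,GGW}, and Kruskal's theorem by Friedman's gap theorem \cite{Simpson}. This is a classical route to the graph minor theorem in bounded treewidth \cite{RS4,FRS}, and Section \ref{sec:cats} adapts it to our needs. The new ingredients are Lemma \ref{fan lemma}, on spanning trees of graphs with no large fan minor, and Lemma \ref{triangular}, which provides triangular bases for $D$.
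\end{itemize}

\section{Graph categories}\label{sec:cats}
In this section we encode graphs of bounded treewidth by decorated trees, and we explain how embeddings of these trees give rise to minor morphisms.

\subsection{Graphs}\label{sec:graphs}
Graphs are finite, and may have loops and parallel edges. They are nonempty and connected, although subgraphs need not be connected. Every edge has two {\bf half-edges}.

A {\bf minor morphism} $\varphi:G\to H$ consists of a partition of $\Edge(G)$ into {\bf contracted}, {\bf deleted}, and {\bf kept} edges, such that the set $C(\varphi)$ of contracted edges contains no cycle, together with an isomorphism to $H$ from the graph obtained by performing these contractions and deletions. Such a morphism exists if and only if $H$ is a minor of $G$. It induces a map $\varphi$ on vertices, and injections $\varphi^*$ from the edges and half-edges of $H$ to those of $G$. It is determined by $C(\varphi)$ and $\varphi^*$, and composition is given by
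\begin{equation}\label{compose}
C(\varphi\circ\psi)=C(\psi)\sqcup\psi^*C(\varphi),\qquad(\varphi\circ\psi)^*=\psi^*\circ\varphi^*.
\end{equation}
In particular, every minor morphism is an epimorphism. The {\bf principal projective} $P_H$ sends $G$ to the free $k$-module on the minor morphisms from $G$ to $H$.

An {\bf ordered graph} is a graph whose edges are oriented and linearly ordered. A minor morphism $\psi$ between ordered graphs is {\bf ordered} if $\psi^*$ preserves the order and the orientations.

For $X\subset\Edge(G)$, let $\overline X$ be the complement of $X$, and let $G[X]$ be the subgraph formed by the edges in $X$ and their endpoints. The {\bf boundary} $\partial X$ is the set of vertices shared by $G[X]$ and $G[\overline X]$.

\subsection{Trees}
A sequence $q_1,q_2,\ldots$ in a quasi-ordered set is {\bf bad} if there is no $i<j$ with $q_i\leq q_j$, and a {\bf well-quasi-order} is a quasi-order without bad sequences. Finite sets will be ordered by equality. Finite products and finite disjoint unions of well-quasi-orders are well-quasi-orders. By Higman's lemma \cite{Higman}, so is the set of finite words in a well-quasi-order, where one word is below another if it is termwise below a subsequence of it.

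We refer to the vertices of a rooted tree as {\bf nodes}, and we picture the root at the top. The phrase ``$t$ is below $s$'' allows $t=s$. Fix a well-quasi-order $Q$ and a finite set $L\subset\N$. A {\bf decorated tree} is a finite rooted tree with a linear order on the children of each node, a {\bf label} $q(t)\in Q$ at each node, and a {\bf level} $\lambda(t)\in L\cup\{\infty\}$ at each node other than the root. Only leaves may have level $\infty$; this level is needed only in the next proof. A pair $(s,t)$ of non-root nodes is {\bf linked}, of level $\ell$, if $t$ is below $s$, both have level $\ell$, and every node between them has level at least $\ell$.

An {\bf embedding} of decorated trees is a map $\iota$ on nodes with the following properties.
\begin{itemize}
\item It preserves the root, and $q(t)\leq q(\iota t)$ for all $t$.
\item If $t$ has children $t_1<\cdots<t_r$, then among the children of $\iota t$ there are nodes $\hat t_1<\cdots<\hat t_r$ such that each pair $(\hat t_a,\iota t_a)$ is linked of level $\lambda(t_a)$.
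\end{itemize}
We keep the notation $\hat t$ throughout the paper. A composition of embeddings is an embedding. The following is a version of Friedman's gap theorem \cite{Simpson}. Since conventions vary, we include a proof, which uses the minimal bad sequence argument of Nash-Williams \cite{NW}.

\begin{theorem}\label{gap}
In any infinite sequence of decorated trees, some term embeds in a later one.
\end{theorem}

\begin{proof}
We use induction on $|L|$, for all $Q$ at once. If $L$ is empty, every non-root node is a leaf, and the statement follows from Higman's lemma. Otherwise, let $\ell=\min L$. A {\bf limb} of a tree is the subtree formed by all nodes below some node of level $\ell$. Write $\tau\sqsubseteq\tau'$ if $\tau$ embeds in $\tau'$ or in a limb of $\tau'$. This relation is transitive, because an embedding restricts to an embedding of each limb in a limb.

We claim that the theorem holds for any sequence whose limbs are well-quasi-ordered by $\sqsubseteq$. Replace each maximal limb by a leaf of level $\infty$, labeled by that limb. The resulting trees have no nodes of level $\ell$, and their labels lie in the disjoint union of $Q$ and the set of limbs. By induction, one of them embeds in a later one. If $t$ is one of the new leaves, then so is its image, and this image equals $\hat t$ because nodes of level $\infty$ are leaves. In the original trees, the limb at $t$ therefore embeds in the limb at some node $u$ below $\hat t$. The pair $(\hat t,u)$ is linked because $\ell$ is the least level. These embeddings of limbs thus combine with the embedding of the truncated trees, proving the claim.

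It remains to show that $\sqsubseteq$ has no bad sequence. If it has one, choose a bad sequence $\tau_1,\tau_2,\ldots$ in which each term has as few nodes as possible, given its predecessors. By the claim, there is a bad sequence $\sigma_1,\sigma_2,\ldots$ in which $\sigma_a$ is a limb of some $\tau_{j(a)}$. After dropping an initial segment, we may assume that $j(1)\leq j(a)$ for all $a$. Since $\sigma_a\sqsubseteq\tau_{j(a)}$, the sequence $\tau_1,\ldots,\tau_{j(1)-1},\sigma_1,\sigma_2,\ldots$ is bad. This contradicts the choice of $\tau_{j(1)}$.
\end{proof}

\subsection{Rigidified graphs}
Let $G$ be a graph with at least one edge. A {\bf decomposition} of $G$ is a rooted tree whose leaves are the edges of $G$, and in which every other node $t$ has exactly two children $t_1<t_2$. Let $X_t$ be the set of leaves below $t$, and put $\lambda(t):=|\partial X_t|$. This number is positive unless $t$ is the root, and its maximum is the {\bf width} of the decomposition. If $t$ is below $s$, we define the {\bf segment}
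$$G(s,t):=G[X_s]\cap G[\overline{X_t}].$$
Its edge set is $X_s\smallsetminus X_t$, and its vertices are the endpoints of these edges along with $\partial X_s\cup\partial X_t$. We will make repeated use of two immediate consequences of the definition.
\begin{itemize}
\item[(S1)] A vertex of $G(s,t)$ that is not in $\partial X_s\cup\partial X_t$ has all of its incident edges in $G(s,t)$.
\item[(S2)] If $u$ is between $s$ and $t$, then $G(s,u)$ and $G(u,t)$ have union $G(s,t)$ and intersection $\partial X_u$.
\end{itemize}

Suppose that each boundary has been numbered by a bijection $\beta_t:\{1,\ldots,\lambda(t)\}\to\partial X_t$. A {\bf connector} for a linked pair $(s,t)$ of level $\ell$ is a spanning forest of $G(s,t)$ with exactly $\ell$ components, the $a^{\text{th}}$ of which contains $\beta_s(a)$ and $\beta_t(a)$. By (S2), the union of connectors for $(s,u)$ and $(u,t)$ is a connector for $(s,t)$.

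A {\bf rigidified graph} is a graph equipped with an orientation of each edge, a decomposition, and numberings $\beta_t$ for which every linked pair admits a connector. We regard it as an ordered graph by reading the leaves from left to right.

\begin{proposition}\label{rigidify}
Every graph in $\cW_w$ with at least one edge has a rigidification of width at most $w+1$.
\end{proposition}

\begin{proof}
We may assume that $G$ has at least two edges. Its branch-width is at most $w+1$ by \cite[(5.1)]{RS10}. Geelen, Gerards, and Whittle prove that every integer-valued symmetric submodular function has a linked branch decomposition of optimal width \cite[Theorem 2.1]{GGW}. Apply this to $X\mapsto|\partial X|$, and create a root by subdividing an edge of the resulting tree. In our language, we obtain a decomposition of width at most $w+1$ such that, for every linked pair $(s,t)$ of level $\ell$,
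\begin{equation}\label{linked}
|\partial Y|\geq\ell\quad\text{whenever}\quad X_t\subset Y\subset X_s.
\end{equation}

Fix such a pair, and let $Z$ be a set of vertices that meets every path from $G[X_t]$ to $G[\overline{X_s}]$. Let $Y$ consist of $X_t$ and all edges with an endpoint that can be reached from $G[X_t]$ by a path avoiding $Z$. Then $Y\subset X_s$ and $\partial Y\subset Z$, so $|Z|\geq\ell$ by \eqref{linked}. Menger's theorem now gives $\ell$ disjoint paths from $G[X_t]$ to $G[\overline{X_s}]$. If we take them to be minimal, they lie in $G(s,t)$ and join $\partial X_t$ to $\partial X_s$. By (S1) and the connectivity of $G$, every component of $G(s,t)$ meets one of the paths. We can therefore grow them into a spanning forest of $G(s,t)$ with $\ell$ components.

We now choose the numberings from the top down. If $t$ belongs to a linked pair $(s,t)$ with $s\neq t$, take the lowest such $s$, and choose $\beta_t$ so that the forest just constructed is a connector. Otherwise, choose $\beta_t$ arbitrarily. Taking unions, we obtain a connector for every linked pair.
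\end{proof}

\subsection{Embeddings and minor morphisms}
Let $t$ be a node of a rigidified graph. If $t$ is a leaf, its {\bf type} records this fact, the number $\lambda(t)$, and all equalities among the vertices $\beta_t(a)$, the head of $t$, and the tail of $t$. Otherwise, its type records $\lambda(t)$, $\lambda(t_1)$, $\lambda(t_2)$, and all equalities among the vertices $\beta_t(a)$, $\beta_{t_1}(b)$, and $\beta_{t_2}(c)$. An {\bf embedding} of rigidified graphs is an embedding of their decompositions that preserves types. Only finitely many types occur in bounded width, so Theorem \ref{gap} has the following consequence.

\begin{corollary}\label{wqo}
Let $G_1,G_2,\ldots$ be rigidified graphs of bounded width whose nodes are labeled by elements of a well-quasi-order. For some $i<j$, there is an embedding of $G_i$ in $G_j$ that weakly increases labels.
\end{corollary}

Let $\iota$ be an embedding of $G'$ in $G$. It takes leaves to leaves, preserving their order. The segments $G(\hat t,\iota t)$, for $t$ a non-root node of $G'$, will be called the {\bf gaps} of $\iota$. Their edge sets partition the complement of $\iota(\Edge(G'))$.

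\begin{lemma}\label{realize}
Choose a connector in each gap of $\iota$, and let $C$ be the union of their edge sets. There is an ordered minor morphism $\psi:G\to G'$ with $C(\psi)=C$ and $\psi^*e=\iota e$ for every edge $e$. Moreover, if $t$ is a node of $G'$ and $u$ is $\iota t$ or $\hat t$, then $\psi$ restricts to a minor morphism of possibly disconnected graphs $G[X_u]\to G'[X_t]$ that takes $\beta_u(a)$ to $\beta_t(a)$ for all $a$.
\end{lemma}

\begin{proof}
We construct the restrictions from the bottom up; the one at the root is $\psi$. If $t$ is a leaf and $u=\iota t$, the equality of types provides the required isomorphism.

To pass from $\iota t$ to $\hat t$, note that $G[X_{\hat t}]$ is the union of $G[X_{\iota t}]$ and the gap $G(\hat t,\iota t)$, and that these meet exactly in $\partial X_{\iota t}$. The connector attaches one tree to each vertex of this set, so it creates no cycle. Contracting it and deleting the other edges of the gap leaves $G[X_{\iota t}]$, with $\beta_{\hat t}(a)$ sent to $\beta_{\iota t}(a)$.

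Finally, suppose that $t$ has children $t_1$ and $t_2$. Since $t$ and $\iota t$ have the same type, $G[X_{\iota t}]$ is glued from $G[X_{\hat t_1}]$ and $G[X_{\hat t_2}]$ along numbered boundary vertices in the same way that $G'[X_t]$ is glued from $G'[X_{t_1}]$ and $G'[X_{t_2}]$. On either side, each contracted tree contains at most one boundary vertex, so the gluing creates no cycle of contracted edges. The two morphisms therefore glue. The result takes $\beta_{\iota t}$ to $\beta_t$ because $\partial X_t\subset\partial X_{t_1}\cup\partial X_{t_2}$ and the types agree.
\end{proof}

We say that such a morphism $\psi$ {\bf realizes} $\iota$.

\section{Local Noetherianity}
This section contains the proof of Theorem \ref{main}. To factor a given minor morphism through a realization of an embedding, we must use its own contracted edges as connectors. Excluding a fan is what makes this possible.

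\subsection{Gr\"obner theory}
We state the definitions of Sam and Snowden \cite{SS} in contravariant form. Let $\cO$ be an essentially small category whose only endomorphisms are identities. Then $\cO^\op$ is {\bf Gr\"obner} if the following hold for each object $H$.
\begin{itemize}
\item[(G1)] The isomorphism classes of morphisms with target $H$ admit a well-order such that, if $\varphi\prec\varphi'$ have the same source, then $\varphi\circ\psi\prec\varphi'\circ\psi$ for all $\psi$.
\item[(G2)] For any sequence $\varphi_1,\varphi_2,\ldots$ of morphisms with target $H$, there are $i<j$ and $\psi$ with $\varphi_j=\varphi_i\circ\psi$.
\end{itemize}
The category $\cF^\op$ is {\bf quasi-Gr\"obner} if there is such an $\cO$ and an essentially surjective functor $\Phi:\cO\to\cF$ with the following property.
\begin{itemize}
\item[(F)] For each $H$ in $\cF$, there are finitely many morphisms $\varphi_a:\Phi(H_a)\to H$ such that every morphism $\Phi(G)\to H$ has the form $\varphi_a\circ\Phi(\psi)$.
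\end{itemize}

\begin{theorem}\label{samsnowden}{\em\cite[Theorem 1.1.3]{SS}}
Quasi-Gr\"obner categories have locally Noetherian module categories over every Noetherian ring.
\end{theorem}

We also need a criterion that applies to $A$-modules, and to maps that are only triangular with respect to a basis. Its proof is the usual leading term argument; compare \cite[Section 2]{MR} and \cite[Section 3]{AS}.

Suppose that each graph in $\cF$ has been ordered, and let $M$ be an $\cF^\op$-module such that each $M(G)$ has a given finite, linearly ordered basis. A {\bf monomial} on $G$ is an element $x^m\otimes b$ of $A(G)\otimes M(G)$, where $m:\Edge(G)\to\N$ and $b$ is a basis element. We say that a monomial $x^{m'}\otimes b'$ on $G'$ {\bf divides} it if there is an ordered minor morphism $\psi:G\to G'$ such that
\begin{itemize}
\item $m'(e)\leq m(\psi^*e)$ for every edge $e$ of $G'$, and
\item the element $\psi^*b'-b$, and the elements $\psi^*b''$ for all $b''<b'$, lie in the span of the basis elements smaller than $b$.
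\end{itemize}

\begin{lemma}\label{leading}
Let $k$ be Noetherian. Suppose that, in every infinite sequence of monomials on graphs with at least one edge, some term divides a later one. Then $A\otimes M$ is a Noetherian $A$-module.
\end{lemma}

\begin{proof}
Well-order the monomials on each graph, first by $b$ and then lexicographically by $m$. Suppose that $\mu'$ divides $\mu$, and that $f$ has leading term $\gamma\mu'$ with $\gamma\in k$. Applying $\psi^*$ to $f$ and multiplying by a monomial of $A$, we obtain an element with leading term $\gamma\mu$.

Let $N_1\subsetneq N_2\subsetneq\cdots$ be a chain of $A$-submodules. After discarding finitely many terms, we may assume that they all agree on the graph with no edges. For each $j$, choose $G_j$ with $N_j(G_j)\neq N_{j+1}(G_j)$. Then choose $f_j\in N_{j+1}(G_j)\smallsetminus N_j(G_j)$ with leading term $\gamma_j\mu_j$, where $\mu_j$ is as small as possible. By our hypothesis and Ramsey's theorem, there is an infinite set $J$ such that $\mu_i$ divides $\mu_j$ for all $i<j$ in $J$. Since $k$ is Noetherian, there is a $j\in J$ for which $\gamma_j$ lies in the ideal generated by the $\gamma_i$ with $i\in J$ and $i<j$. By the first paragraph, $N_j(G_j)$ contains an element with leading term $\gamma_j\mu_j$. Subtracting it from $f_j$ contradicts the minimality of $\mu_j$.
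\end{proof}

\subsection{Spanning trees in the absence of fans}
Let $G$ be a rigidified graph and let $T$ be a spanning tree of $G$. A linked pair $(s,t)$ is {\bf broken} if $T\cap G(s,t)$ is not a connector.

\begin{lemma}\label{fan lemma}
Suppose that $G$ has width at most $w$ and has no $F_n$ minor. Let $s_0,\ldots,s_r$ be distinct nodes such that each pair $(s_{p-1},s_p)$ is linked. Then fewer than $2nw^2(w^2+1)$ of these pairs are broken.
\end{lemma}

\begin{proof}
Let $\ell\leq w$ be the common level. Put $G_p:=G(s_{p-1},s_p)$, $B_p:=\partial X_{s_p}$, and $v_p^a:=\beta_{s_p}(a)$. For an interval $I\subset\{1,\ldots,r\}$, let $G_I$ be the union of the $G_p$ with $p\in I$; this is again a segment. By choosing a connector in each $G_p$, we find disjoint paths $P_1,\ldots,P_\ell$ such that $P_a\cap G_p$ is a path, possibly of length zero, from $v_{p-1}^a$ to $v_p^a$. We say that $a$ {\bf moves} on $I$ if $P_a\cap G_I$ has an edge. We call $I$ {\bf tangled} if $G_I$ contains a path from $P_a$ to $P_b$ for some $a\neq b$ such that $a$ moves on $I$.

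We first show that there cannot be $2nw^2$ pairwise disjoint tangled intervals. Suppose that there are. For each one, choose a path as in the definition. By shortening it, and changing $b$ if necessary, we may assume that its interior avoids $P_1,\ldots,P_\ell$. Some $2n$ of the intervals give the same pair $(a,b)$. List these in order and retain every second one. The $n$ retained paths begin at distinct vertices of $P_a$, since $a$ moves on the intervals that were skipped. Their interiors are disjoint by (S2), since each $B_p$ lies in $P_1\cup\cdots\cup P_\ell$. Contracting $P_b$ to a hub now produces an $F_n$ minor, which is a contradiction.

Next, we show that an interval $I$ that is not tangled accounts for at most $w^2$ broken pairs. By (S1) and the connectivity of $T$, every component of $T\cap G_p$ meets $B_{p-1}\cup B_p$. Thus, if $(s_{p-1},s_p)$ is broken, one of the following holds:
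\begin{itemize}
\item[(i)] $T\cap G_p$ connects $v_p^a$ to $v_p^b$ for some $a\neq b$;
\item[(ii)] $T\cap G_p$ fails to connect $v_{p-1}^a$ to $v_p^a$ for some $a$.
\end{itemize}
If (i) holds for some $p\in I$, then neither $a$ nor $b$ moves on $I$, so the vertices $v_p^a$ and $v_p^b$ do not depend on $p\in I$. The tree $T$ has only one path between them, and the graphs $G_p$ have no edges in common. Hence each pair $\{a,b\}$ occurs in (i) for at most one $p\in I$.

Suppose that (ii) holds with the same $a$ for two indices $p<q$ in $I$. Then $a$ moves on $I$. Follow the path in $T$ from $v_p^a$ toward $v_{p-1}^a$ until it first meets $B_{p-1}\cup B_q$, and call this initial piece $R$. By (S1), $R$ lies in $G_{[p,q]}$. Since $I$ is not tangled, $R$ avoids $P_b$ for all $b\neq a$. Therefore it ends at $v_{p-1}^a$ or at $v_q^a$, and the only vertex of any $B_j$ that it can visit is $v_j^a$. If $R$ ends at $v_{p-1}^a$, then it meets $B_p$ only in its first vertex, so it lies in $G_p$ by (S2). If $R$ ends at $v_q^a$, then by (S2) it passes through $v_{q-1}^a$ and lies in $G_q$ from there on. Both possibilities contradict (ii). Hence each $a$ occurs in (ii) for at most one $p\in I$, and $I$ accounts for at most $\binom{\ell}{2}+\ell\leq w^2$ broken pairs.

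If there were $2nw^2(w^2+1)$ broken pairs, we could form $2nw^2$ disjoint intervals with $w^2+1$ broken pairs each. All of them would be tangled, which we have ruled out.
\end{proof}

Let $G$ be an ordered graph and let $\varphi:G\to H$ be any minor morphism. The {\bf fate} of an edge $e$ of $G$ is ``contracted'', ``deleted'', or the oriented edge of $H$ to which $e$ is sent. For fixed $H$, the possible fates form a finite alphabet. The {\bf word} of $\varphi$ lists the fates of the edges in order; together with $G$, it determines $\varphi$.

\begin{proposition}\label{factor}
Let $G_1,G_2,\ldots$ be rigidified graphs of bounded width with no $F_n$ minor. Let $\varphi_j:G_j\to H$ be minor morphisms, and let $m_j:\Edge(G_j)\to Q$ be maps to a well-quasi-order. Then there exist $i<j$ and an ordered minor morphism $\psi:G_j\to G_i$ such that $\varphi_j=\varphi_i\circ\psi$ and $m_i(e)\leq m_j(\psi^*e)$ for all $e$.
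\end{proposition}

\begin{proof}
By lifting a spanning tree of $H$, extend $C(\varphi_j)$ to a spanning tree $T_j$ of $G_j$ that contains no deleted edge. For a non-root node $t$ of $G_j$, list from top to bottom all of the nodes $s_0,\ldots,s_r=t$ for which $(s_p,t)$ is linked. The {\bf defect} of $t$ is the number of pairs $(s_{p-1},s_p)$ that are broken with respect to $T_j$. By Lemma \ref{fan lemma}, defects are bounded independently of $j$ and $t$. If $(s,t)$ is linked, then the list for $s$ is an initial part of the list for $t$. If in addition $s$ and $t$ have the same defect, then $T_j\cap G_j(s,t)$ is a union of consecutive connectors, and is therefore a connector.

Label each node by its own defect (zero for the root) and the defects of its children, in order. At a leaf $e$, record also the fate of $e$ and the element $m_j(e)$. Corollary \ref{wqo} gives an embedding $\iota$ of $G_i$ in $G_j$, with $i<j$, that preserves all of the finite data and satisfies $m_i(e)\leq m_j(\iota e)$.

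Let $t$ be a non-root node of $G_i$. The label of $t$ shows that $\iota t$ has the same defect as $t$, and the label of its parent shows that $\hat t$ does too. Hence $T_j$ meets each gap in a connector. Let $\psi$ be the realization of $\iota$ that uses these connectors.

The morphisms $\varphi_i$ and $\varphi_j$ keep the same number of edges, and $\iota$ preserves fates, so no edge kept by $\varphi_j$ lies in a gap. An edge in a gap is thus contracted by both $\varphi_j$ and $\psi$ if it lies in $T_j$, and deleted by both otherwise. An edge $\iota e$ has the same fate under $\varphi_j$ as $e$ has under $\varphi_i$. So $\varphi_j$ and $\varphi_i\circ\psi$ have the same word, and they are equal.
\end{proof}

\subsection{Categories that exclude a fan are quasi-Gr\"obner}
Let $\cF$ be any class of graphs with no $F_n$ minor, where we may assume that $n\geq2$. The graphs that exclude a fixed planar minor have bounded treewidth \cite{RS5}. By Proposition \ref{rigidify}, there is thus a number $w$ such that every graph with at least one edge and no $F_n$ minor has a rigidification of width at most $w$. We call these rigidified graphs {\bf admissible}.

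For each $H$, choose an order on the alphabet of fates, and order the minor morphisms from an ordered graph to $H$ lexicographically by their words. Precomposition with an ordered morphism $\psi$ inserts the same letters in the same places in each word, so
\begin{equation}\label{lex}
\varphi<\varphi'\quad\Longrightarrow\quad\varphi\circ\psi<\varphi'\circ\psi.
\end{equation}

\begin{proposition}\label{algebra}
If $k$ is Noetherian, every finitely generated $A$-module on $\cF$ is Noetherian.
\end{proposition}

\begin{proof}
Such a module is a quotient of a finite sum of modules $A\otimes P_H$, so it suffices to treat these. Choose an admissible rigidification of each graph in $\cF$ that has an edge. Proposition \ref{factor} with $Q=\N$, together with \eqref{lex}, shows that $P_H$ satisfies the hypothesis of Lemma \ref{leading}.
\end{proof}

\begin{proposition}\label{grobner}
The category $\cF^\op$ is quasi-Gr\"obner.
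\end{proposition}

\begin{proof}
Let $\cO$ be the following category. An object is an ordered graph that belongs to $\cF$ and is the target of an ordered minor morphism from some admissible graph. The morphisms are the ordered minor morphisms. An endomorphism keeps every edge and preserves order and orientations, so it is the identity.

The forgetful functor $\cO\to\cF$ is essentially surjective. A minor morphism from an object of $\cO$ to a graph $H\in\cF$ is ordered for exactly one of the finitely many orderings of $H$, and this ordering makes $H$ an object of $\cO$. This proves (F). For (G1), well-order the isomorphism classes of objects of $\cO$, compare morphisms first by their sources and then by their words, and apply \eqref{lex}.

For (G2), let $\varphi_j:G_j'\to H$ be a sequence in $\cO$. Choose ordered morphisms $\rho_j:G_j\to G_j'$ with $G_j$ admissible, and let $m_j(e)$ record whether $\rho_j$ contracts, deletes, or keeps $e$. By Proposition \ref{factor}, there is an ordered morphism $\psi:G_j\to G_i$ with $i<j$ such that
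$$\varphi_j\circ\rho_j=\varphi_i\circ\rho_i\circ\psi\qquad\text{and}\qquad m_i=m_j\circ\psi^*.$$
Let $e$ be an edge contracted by $\rho_j$. By the first equation, $\psi$ does not delete $e$. By the second, if $\psi$ keeps $e$, then $\rho_i$ contracts its image. Thus $\rho_i\circ\psi$ contracts $e$. In the same way, $\rho_i\circ\psi$ deletes every edge deleted by $\rho_j$. It follows that $\rho_i\circ\psi=\psi'\circ\rho_j$ for an ordered morphism $\psi':G_j'\to G_i'$. Since $\rho_j$ is an epimorphism, $\varphi_j=\varphi_i\circ\psi'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{grobner} and \ref{algebra} show that (1) implies (2) and (3). Either of these implies (4): the former by Theorem \ref{samsnowden}, and the latter by letting each $x_e$ act as zero. Clearly (4) implies (5). None of this uses that $\cF$ is minor-closed.

Suppose now that $\cF$ is minor-closed and that (1) fails. Then $\cF$ contains every fan, as well as the path $H$ with two edges. Denote the hub of $F_n$ by $o$ and the rim by $v_1,\ldots,v_n$. For $n\geq2$, let $\varphi_n:F_n\to H$ send $ov_1$ and $ov_n$ to the first and second edges of $H$, contract the other spokes, and delete the rim.

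Assume that $\varphi_n=\varphi_m\circ\psi$ with $m<n$. By \eqref{compose}, $\psi$ sends $o,v_1,v_n$ to $o,v_1,v_m$, and it contracts only spokes $ov_p$ with $1<p<n$. It contracts at least one, since $F_m$ has fewer vertices than $F_n$. But then every path in $F_m$ from $v_1$ to $v_m$ passes through the hub, which is false. Hence, if $k\neq0$, the basis element $\varphi_n$ is not in the submodule of $P_H$ generated by $\varphi_2,\ldots,\varphi_{n-1}$. The module $P_H$ is generated by one element but is not Noetherian, so (5) fails.
\end{proof}

\section{Tensor products in bounded treewidth}
We turn to Theorem \ref{tensor}. Lemma \ref{fan lemma} is no longer available, so we cannot control which connectors are used. Instead, we show that the choice of connectors does not affect leading terms.

\subsection{Two modules}\label{sec:UD}
A minor morphism $\psi:G\to G'$ induces a map $U(G')\to U(G)$ by way of its injection on half-edges. The functoriality of $D$ is different. Write $D(G)=\bigoplus_vD_v$, where $D_v$ consists of the linear combinations of half-edges at $v$ whose coefficients add up to zero. For $z\in D(G')$, we define $\psi^*z$ to be the unique element of $D(G)$ whose coefficients
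\begin{itemize}
\item agree with those of $z$ on the halves of kept edges,
\item vanish on the halves of deleted edges, and
\item add up to zero on the two halves of each contracted edge.
\end{itemize}
It exists and is unique because, on each contracted tree, a $0$-chain of total weight zero is the boundary of a unique $1$-chain. Uniqueness implies that these maps respect composition. The definition also makes sense for disconnected graphs, and it gives
\begin{equation}\label{support}
\psi^*D_v\subset\bigoplus_{\psi(y)=v}D_y.
\end{equation}

\subsection{Triangular bases}
Let $G$ be rigidified. We will construct bases of $U(G)$ and $D(G)$ in which each element is attached to a node. For $U(G)$, we attach to each leaf its two half-edges, with the tail first.

For $D(G)$, we attach to each leaf that is a loop the difference of its head and tail half-edges, and we attach nothing to the other leaves. Now let $t$ have children $t_1$ and $t_2$. For each $v\in\partial X_{t_1}\cap\partial X_{t_2}$, choose half-edges $h_1$ and $h_2$ at $v$ belonging to $X_{t_1}$ and $X_{t_2}$, respectively, and attach the element $b_{t,v}:=h_1-h_2$ to $t$. We order these elements by the numbers $\beta_{t_1}^{-1}(v)$.

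For $z\in D(G[X_t])$, let $\epsilon_{t,v}(z)$ be the sum of the coefficients of those half-edges at $v$ that belong to $X_{t_1}$. The functionals $\epsilon_{t,v}$ are dual to the elements $b_{t,v}$, and their common kernel is $D(G[X_{t_1}])\oplus D(G[X_{t_2}])$. By induction, the elements attached to nodes below $t$ form a basis of $D(G[X_t])$, and $\epsilon_{t,v}(z)$ is the coefficient of $b_{t,v}$ in $z$.

Order the nodes so that those below $t_1$ precede those below $t_2$, which in turn precede $t$. This orders both bases. An embedding $\iota$ preserves types and the order of the nodes. It therefore induces order-preserving injections of bases, again denoted $\iota$, that take the $p^{\text{th}}$ element attached to $t$ to the $p^{\text{th}}$ element attached to $\iota t$.

\begin{lemma}\label{triangular}
Suppose that $\psi:G\to G'$ realizes $\iota$, and let $b$ be a basis element of $U(G')$ or $D(G')$. Then $\psi^*b-\iota b$ lies in the span of the basis elements smaller than $\iota b$.
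\end{lemma}

\begin{proof}
If $b$ is attached to a leaf, then $\psi^*b=\iota b$. So let $b=b_{t,v}$. By Lemma \ref{realize}, $\psi$ restricts to a morphism $G[X_{\iota t}]\to G'[X_t]$, and by uniqueness we may compute $\psi^*b$ using this restriction. Thus $\psi^*b\in D(G[X_{\iota t}])$, and we only need to find the coefficients of the elements attached to $\iota t$ itself.

Let $y=\beta_{\hat t_1}(a)$ be a vertex of $\partial X_{\hat t_1}\cap\partial X_{\hat t_2}$. Let $R$ be the tree that the restriction $G[X_{\hat t_1}]\to G'[X_{t_1}]$ contracts to $\beta_{t_1}(a)$. The only vertex of $\partial X_{\hat t_1}$ in $R$ is $y$. At any other vertex of $R$, all half-edges belong to $X_{\hat t_1}$, and their coefficients in $\psi^*b$ add up to zero. Hence $\epsilon_{\iota t,y}(\psi^*b)$ is the sum of the coefficients of all half-edges of $X_{\hat t_1}$ at all vertices of $R$.

In this sum, deleted edges contribute nothing, and the two halves of each contracted edge cancel. The remaining half-edges correspond to the half-edges of $X_{t_1}$ at $\beta_{t_1}(a)$. The sum is therefore $1$ if $\beta_{t_1}(a)=v$ and $0$ otherwise, as required.
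\end{proof}

\begin{proof}[Proof of Theorem \ref{tensor}]
Using Proposition \ref{rigidify}, choose a rigidification of width at most $w+1$ for each graph in $\cW_w$ that has an edge. Give $M:=U^{\otimes a}\otimes D^{\otimes b}$ the tensor product basis, ordered lexicographically. An embedding acts on this basis factor by factor, preserving the order, and the conclusion of Lemma \ref{triangular} carries over to $M$.

Consider a sequence of monomials $x^{m_j}\otimes z_j^1\otimes\cdots\otimes z_j^{a+b}$ on graphs $G_j$. Label each node of $G_j$ by the set of pairs $(r,p)$ such that $z_j^r$ is the $p^{\text{th}}$ element attached to that node. Only finitely many such labels are possible. At a leaf $e$, record also the number $m_j(e)$. Corollary \ref{wqo} gives an embedding $\iota$ of $G_i$ in $G_j$, with $i<j$, such that $\iota z_i^r=z_j^r$ for all $r$ and $m_i(e)\leq m_j(\iota e)$ for all $e$. Any realization of $\iota$ shows that the $i^{\text{th}}$ monomial divides the $j^{\text{th}}$. By Lemma \ref{leading}, $A\otimes M$ is Noetherian. So is its quotient $M$, on which every $x_e$ acts as zero.
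\end{proof}

\section{Homology of configuration spaces}
We now take $k=\Z$ and deduce Theorem \ref{conf} and its corollaries. To do so, we express two standard chain complexes in terms of $U$ and $D$.

\subsection{The reduced \'Swi\k{a}tkowski complex}
Define $D(G)\to A(G)$ by sending each half-edge to the variable of its edge. This is a map of $\cG^\op$-modules, since the two halves of a contracted edge cancel. The associated Koszul complex $A\otimes\bigwedge^\bullet D$ is therefore a complex of $A$-modules. The {\bf reduced \'Swi\k{a}tkowski complex} is its subcomplex
$$\Sw_i(G):=A(G)\otimes\bigoplus_{\{v_1,\ldots,v_i\}}D_{v_1}\wedge\cdots\wedge D_{v_i},$$
where the sum runs over sets of $i$ distinct vertices. By \eqref{support}, this subcomplex is preserved by minor morphisms; for contractions, these are the maps used in \cite{ADK,PR}. We grade it by {\bf weight}, giving weight one to each $x_e$ and to each element of $D(G)$.

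\begin{theorem}\label{adk}{\em\cite[Theorem 4.5 and Proposition 4.9]{ADK}}
For a graph $G$ with at least one edge, the weight $n$ part of $\Sw_\bullet(G)$ computes the homology of $\UConf_n(G)$, naturally with respect to inclusions of such graphs.
\end{theorem}

\subsection{The ordered complex}
For a finite set $J$, an {\bf arrangement} of $J$ in $G$ is an isotopy class of injections from $J$ to the complement of the vertices. In other words, it assigns the particles in $J$ to edges and orders them along each edge. Let $R_J(G)$ be the free abelian group on the arrangements. A minor morphism carries arrangements to arrangements on its kept edges, so $R_J$ is a $\cG^\op$-module. Given a half-edge $h$ and a new particle $p$, we may {\bf insert} $p$ at $h$ by placing it at the corresponding end of its edge. Every arrangement can be built by successive insertions, so $R_J$ is a quotient of a direct sum of copies of $U^{\otimes J}$, one for each ordering of $J$.

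If $G$ has an edge, then $\Conf_n(G)$ has the homology of the ordered version of \'Swi\k{a}tkowski's cube complex \cite{Sw}, naturally with respect to inclusions of graphs; see \cite[Section 2]{CL} and \cite[Section 7]{KR}. A cube is given by a partition $\{1,\ldots,n\}=I\sqcup I'\sqcup J$, distinct vertices $v_p$ for $p\in I\sqcup I'$, a half-edge $h_p$ at $v_p$ for each $p\in I$, and an arrangement of $J$. It has one coordinate for each $p\in I$. The two corresponding faces are obtained by inserting $p$ at $h_p$ and by moving $p$ to $I'$. The cellular chain complex has a subcomplex
$$K_i(G):=\bigoplus_{\substack{I\sqcup J=\{1,\ldots,n\}\\|I|=i}}\;\;\bigoplus_{(v_p)\text{ distinct}}\Big(\bigotimes_{p\in I}D_{v_p}\Big)\otimes R_J(G),$$
whose differential is a signed sum of insertions.

\begin{lemma}\label{ordered}
The complex $K_\bullet$ is a complex of $\cG^\op$-modules, and $K_i$ is a subquotient of a finite direct sum of copies of $U^{\otimes(n-i)}\otimes D^{\otimes i}$ for $i\leq n$. If $G$ has an edge, then $K_\bullet(G)$ computes the homology of $\Conf_n(G)$.
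\end{lemma}

\begin{proof}
By \eqref{support}, $K_i$ is a submodule of $\bigoplus D^{\otimes I}\otimes R_J$, which gives the statement about subquotients. To see that the differential is natural, we must check that insertion $D\otimes R_J\to R_{J\sqcup\{p\}}$ commutes with $\psi^*$. An arrangement in the image of $\psi^*$ has no particles on contracted edges. Inserting $p$ at either half of such an edge therefore gives the same result, and these two terms cancel.

For the last statement, filter the cellular chain complex by $|J|$. The associated graded complex is a direct sum of tensor products of two-term complexes, each of which sends all of the half-edges at some vertex $v$ to a generator of $\Z$. This map is surjective with kernel $D_v$. The inclusion of $K_\bullet(G)$ is thus a quasi-isomorphism on associated graded complexes, and hence a quasi-isomorphism.
\end{proof}

\subsection{Finite generation}
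\begin{proof}[Proof of Theorem \ref{conf}]
Since $i>0$, the modules $H_i(\Sw_\bullet)$ and $H_i(K_\bullet)$ take the correct value, namely zero, on the graph with no edges. They take the correct values on all other graphs by Theorem \ref{adk} and Lemma \ref{ordered}.

The $A$-module $H_i(\Sw_\bullet)$ is a subquotient of $A\otimes D^{\otimes i}$. Its weight $n$ part and the module $H_i(K_\bullet)$ vanish if $n<i$, and otherwise they are subquotients of finite direct sums of copies of $U^{\otimes(n-i)}\otimes D^{\otimes i}$. All of them are therefore Noetherian on $\cW_w$ by Theorem \ref{tensor}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{torsion}]
The elements of finite order in the groups $\bigoplus_nH_i(\UConf_n(G))$ form an $A$-submodule, which has finitely many generators on $\cW_w$ by Theorem \ref{conf}(1). A common multiple of their orders annihilates the whole submodule.
\end{proof}

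\begin{proof}[Proof of Corollary \ref{universal}]
By Theorem \ref{conf}(2), there are finitely many graphs $H$, each with at least one edge, such that $H_i(\Conf_n(G))$ is spanned by the images of the maps induced by minor morphisms $\psi:G\to H$. Given $\psi$, let $G_\psi\subset G$ consist of the kept edges together with, in each contracted tree, the smallest subtree containing the endpoints of kept edges that lie in that tree. Then $\psi$ restricts to a minor morphism $G_\psi\to H$, and $\psi^*:K_\bullet(H)\to K_\bullet(G)$ factors through the inclusion of $K_\bullet(G_\psi)$.

The graph $G_\psi$ has the same genus as $H$, and each of its vertices of valence one is an endpoint of a kept edge. Connected graphs of bounded genus with a bounded number of vertices of valence one fall into finitely many homeomorphism types, so we obtain the desired list. For unordered configurations, replace $K_\bullet$ by the weight $n$ part of $\Sw_\bullet$.
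\end{proof}

\end{document}
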